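# How to produce a Ricci flow from pseudolocality and the Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cabezas-Rivas and Wilking that every open manifold of nonnegative complex sectional curvature is the initial value of a complete Ricci flow. No upper curvature bound and no lower volume bound are assumed. We approximate the manifold by closed ones, using a mollified Busemann function and a small conformal change. The lifespan of the approximating flows, their curvature bounds and the completeness of their limit all follow from pseudolocality and the trace Harnack inequality. The proof needs no sphere theorem, no soul or splitting theorem, and no analysis of ancient solutions.

## 1. Introduction and main results

A Ricci flow is a smooth family of Riemannian metrics solving

$$\frac{\partial}{\partial t}g(t)=-2\operatorname{Ric}(g(t)).\tag{1.1}$$

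Any metric on a closed manifold is the initial value of such a flow, by Hamilton [H1]. Shi [S] proved the same for complete metrics of bounded curvature. When the curvature is unbounded, one expects to need a lower curvature bound instead. Cabezas-Rivas and Wilking [CW] showed that nonnegative complex sectional curvature, written $K^{\mathbb C}\ge0$, is enough by itself. Our purpose is to simplify the proof of their result. Manifolds are connected and have dimension $n\ge2$, and *open* means complete and noncompact.

**Theorem 1** (Cabezas-Rivas and Wilking). *Let $(M^n,g)$ be an open manifold with $K^{\mathbb C}_g\ge0$. For some $\mathcal T>0$, depending on $n$ and $g$, equation (1.1) has a smooth solution on $M\times[0,\mathcal T]$ with $g(0)=g$, such that every $g(t)$ is complete and has $K^{\mathbb C}\ge0$.*

The proof in [CW] first establishes a splitting theorem, which reduces the problem to a soul that is a point. It then approximates $M$ by spheres with $K^{\mathbb C}>0$, using Riccati estimates for singular convex sets and the classification of holonomy groups. The lifespans of their flows are estimated with the convergence theorem of Brendle and Schoen [BS] and Petrunin's integral curvature bound [Pe]. The curvature estimates rest on an extension of Perelman's theorem on the volume growth of ancient solutions [P, 11.4].

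Later existence theorems of Bamler, Cabezas-Rivas and Wilking [BCW] and of Lai [La] allow weaker curvature conditions. They require a uniform lower bound for the volume of unit balls, so they do not contain Theorem 1. Recent work on the collapsed case, such as that of Chan and Lee [CL], still follows the original construction.

We use none of the ingredients of [CW] listed above. Our main tools are Perelman's pseudolocality theorem and Brendle's trace Harnack inequality, both for closed manifolds only. The central step is a direct proof of the following fact.

**Theorem 2.** *Let $h(t)$, $t\in[0,T)$ with $T<\infty$, be a Ricci flow with $K^{\mathbb C}\ge0$ on a closed manifold $N^n$. If the curvature stays bounded on some nonempty open set $V\subset N$, then it stays bounded on $N$.*

For $K^{\mathbb C}>0$ this statement follows from [BS], and in general it can be deduced from the blow-up analysis in [P, §11] and [CW]. Here it comes from integrating a gradient estimate along one geodesic.

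## 2. Plan of the paper and strategy of the proof

Section 3 fixes notation and proves the properties of the Busemann function that we need. The quoted results on Ricci flow are stated in Appendix A.

Section 4 proves Theorem 1 for smooth limits of closed manifolds with $K^{\mathbb C}\ge0$. Pseudolocality bounds the curvature of the closed flows near a base point, but only while they exist. It cannot exclude an early singularity elsewhere, and that is the role of Theorem 2. The Harnack inequality then carries the bound at the base point to all other points at earlier times. The resulting estimate also gives completeness of the limit.

Sections 5 and 6 show that every open manifold with $K^{\mathbb C}\ge0$ is such a limit. We mollify a convex hypersurface of $M\times\mathbb R$ at scale $\sigma$. This loses convexity by $O(\sigma)$, and a conformal change of size $O(\sigma)$ restores it. We obtain closed manifolds with $K^{\mathbb C}\ge-C\sigma$ and $|\mathrm{Rm}|\le C\sigma^{-2}$. Flowing them briefly and letting $\sigma\to0$ removes the error.

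Several ideas are borrowed. From [CW] we take the approximation by hypersurfaces built from the Busemann function. We also take the observation that an error of order $\sigma$ stays small if $|\mathrm{Rm}|\le\min\{C\sigma^{-2},\alpha/t\}$ with $\alpha$ small. Topping [T] used pseudolocality to construct Ricci flows as limits. In dimension three, Chau and Martens [CM] combined it with Hamilton's convergence theorems to bound the lifespans of approximating flows. To our knowledge, the new points are the proof of Theorem 2, the derivation of the curvature bound and completeness in Section 4, and the use of a conformal change in place of the Riccati estimates.

## 3. Background material

### 3.1. The curvature condition

Let $\mathcal C$ be the set of algebraic curvature tensors $R$ whose complex multilinear extension satisfies

$$R(z,w,\bar w,\bar z)\ge0\qquad\text{for all }z,w\in\mathbb C^n.$$

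It is a closed convex cone, and the defining condition is preserved under pullback by real linear maps. By definition, $K^{\mathbb C}\ge0$ means that $\mathrm{Rm}\in\mathcal C$ everywhere. This condition passes from $M$ to $M\times\mathbb R$. It implies nonnegative sectional curvature, and hence

$$0\le\operatorname{Ric}\le\operatorname{scal}\cdot g,\qquad|\mathrm{Rm}|\le c_n\operatorname{scal}.$$

Throughout, $c_n$ denotes dimensional constants and $\omega_n$ is the volume of the Euclidean unit ball. Along a flow we write $d_t$, $B_t$ and $\operatorname{vol}_t$ for distance, balls and volume at time $t$.

On a closed Ricci flow with $K^{\mathbb C}\ge0$ the metric is nonincreasing in time. Given a path $\gamma(t)$, the Harnack inequality (Theorem A.3) with $X=\dot\gamma/2$ gives

$$\frac{d}{dt}\big(t\operatorname{scal}(\gamma(t),t)\big)\ge-\tfrac12|\dot\gamma|^2\,t\operatorname{scal}(\gamma(t),t).$$

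Integrating along a minimal geodesic of the earlier metric yields the usual consequence

$$s\operatorname{scal}(x,s)\le\exp\Big(\frac{d_s(x,y)^2}{2(t-s)}\Big)\,t\operatorname{scal}(y,t),\qquad0<s<t.\tag{3.1}$$

In particular, $t\operatorname{scal}(x,t)$ is nondecreasing in $t$.

### 3.2. The Busemann function

Let $(M,g)$ be open with nonnegative sectional curvature. Fix $p\in M$ and put

$$b(x)=\sup_\gamma\ \lim_{s\to\infty}\big(s-d(x,\gamma(s))\big),$$

where $\gamma$ runs over the rays starting at $p$. This function is $1$-Lipschitz and vanishes at $p$. It is convex by Cheeger and Gromoll [CG]. The next lemma is a variant of known facts, cf. [GK].

**Lemma 3.1.** *We have $b(x)/d(p,x)\to1$ as $x\to\infty$, so the sublevel sets of $b$ are compact. For every $\eta\in(0,1)$ there are $\ell_0>0$ and a continuous unit vector field $E$ on $\{b>\ell_0\}$ with $|\nabla b-E|\le\eta$ almost everywhere.*

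*Proof.* Suppose $d_j=d(p,x_j)\to\infty$. After passing to a subsequence, minimal geodesics from $p$ to $x_j$ converge to a ray $\gamma$, with which they form angles $\theta_j\to0$. Toponogov's theorem gives

$$d_j\ge b(x_j)\ge d_j-d(x_j,\gamma(d_j))\ge(1-\theta_j)d_j.$$

This proves the first assertion.

Put $\mu=1-\eta^2/2$, and choose $\ell_0>0$ so that $b>\mu\,d(p,\cdot)$ on $\{b>\ell_0\}$. Given $x$ in this set, let $\rho=d(p,x)$. Extend the final velocity of a unit speed minimal geodesic from $p$ to $x$ to a local unit field $E_x$. The inequality

$$b(x')-b\big(\exp_{x'}(-\rho E_x)\big)>\mu\rho$$

holds at $x'=x$, and therefore near $x$. By convexity, $\langle\nabla b,E_x\rangle\ge\mu$ almost everywhere near $x$.

A partition of unity now gives a continuous field $E'$ with $|E'|\le1$ and $\langle\nabla b,E'\rangle\ge\mu$ almost everywhere. Then $|E'|\ge\mu$, and $E=E'/|E'|$ satisfies $|\nabla b-E|^2\le2-2\mu=\eta^2$. $\square$

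## 4. Limits of closed manifolds

**Definition 4.1.** An open manifold $(M^n,g)$ is *approximable* if there are closed $n$-manifolds $(M_i,g_i)$ with $K^{\mathbb C}\ge0$ and open sets $U_1\subset U_2\subset\cdots$ exhausting $M$, with each $U_i$ embedded in $M_i$, such that $g_i\to g$ smoothly on compact subsets of $M$.

### 4.1. Singularities are global

*Proof of Theorem 2.* In this proof constants may depend on the flow and on $V$, but not on points or times. Put $u=1+\operatorname{scal}$.

Since the curvature is bounded on $V$, we have $\operatorname{vol}_tV\ge v>0$ for all $t$. The diameter is at most some $D\ge1$. With $\kappa=v/D^n$, the Bishop–Gromov inequality gives

$$\operatorname{vol}_tB_t(x,r)\ge\kappa r^n\qquad\text{for all }x,\ t\text{ and all }r\le1.\tag{4.1}$$

*Claim 1. For $t\in[T/2,T)$ and every tangent vector $X$,*

$$|d\log u\,(X)|\le C\sqrt{\operatorname{Ric}(X,X)}.\tag{4.2}$$

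We first bound $\partial_t\operatorname{scal}$ by going backward in time with the Harnack inequality and forward again with pseudolocality (compare [P, 11.7]). Let $\varepsilon=\varepsilon(n,\kappa)\le1$ be given by Theorem A.4(b). Fix $(y,t)$ with $t\ge T/2$, and put

$$r=a\,u(y,t)^{-1/2},\qquad s=t-(\varepsilon r)^2,$$

where $a\in(0,1]$ is a constant with $a^2\le T/4$. Then $s\ge t/2$. By (3.1), on $B_s(y,r)$ we have

$$|\mathrm{Rm}|(\cdot,s)\le2c_ne^{1/(2\varepsilon^2)}\,u(y,t)=2c_ne^{1/(2\varepsilon^2)}a^2\,r^{-2}.$$

Choose $a$ so small that the right side is at most $r^{-2}$. In view of (4.1), Theorem A.4(b) applies with initial time $s$. It gives $|\mathrm{Rm}|\le(\varepsilon r)^{-2}$ on $B_s(y,\varepsilon r)\times[s,t]$. After rescaling, Shi's estimates (Theorem A.5) show that at $(y,t)$

$$\partial_t\operatorname{scal}=\Delta\operatorname{scal}+2|\operatorname{Ric}|^2\le c_n(\varepsilon r)^{-4}\le Cu^2.$$

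Now apply Theorem A.3 to all real multiples of $X$. The resulting quadratic polynomial is nonnegative, so its discriminant gives

$$\langle\nabla\operatorname{scal},X\rangle^2\le2\Big(\partial_t\operatorname{scal}+\frac{\operatorname{scal}}t\Big)\operatorname{Ric}(X,X)\le Cu^2\operatorname{Ric}(X,X).$$

This is (4.2).

*Claim 2. At each time, every $x\in N$ is joined to a point of $V$ by a unit speed minimal geodesic $\gamma:[0,L]\to N$ such that*

$$\int_0^Lm(s)\,q(s)\,ds\le C,\qquad\text{where }m(s)=\min\{s,L-s\},\quad q=\operatorname{Ric}(\dot\gamma,\dot\gamma).$$

Let $J$ be the Jacobian of $\exp_x$. The region inside the tangential cut locus lies in a ball of radius $D$, and its image has full measure. Since $\operatorname{vol}_tV\ge v$, this region contains a vector $L\xi$, with $L>0$ and $|\xi|=1$, such that

$$\exp_x(L\xi)\in V,\qquad J(L\xi)\ge\frac{v}{\omega_nD^n}=:\theta^{n-1}.$$

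Put $\gamma(s)=\exp_x(s\xi)$ and $j(s)=s\,J(s\xi)^{1/(n-1)}$. Then $j(0)=0$ and $j'(0)=1$, and Bishop's differential inequality reads $(n-1)j''\le-qj$. So $j$ is concave, which gives $j(s)\ge\theta s$. By Taylor's formula,

$$0<j(L)=L+\int_0^L(L-s)j''\,ds\le L-\frac{\theta}{n-1}\int_0^Ls(L-s)\,q\,ds.$$

The claim follows because $m(s)\le2s(L-s)/L$.

To finish, fix $t\ge T/2$. Let $x$ be a point where $u(\cdot,t)$ attains its maximum $\Lambda$, and take $\gamma$ from Claim 2. Since $q\le\Lambda$, we have $\int_0^L(m+\Lambda^{-1})q\,ds\le C+D$. Integrate (4.2) along $\gamma$ and use the Cauchy–Schwarz inequality:

$$\log\frac{\Lambda}{u(\gamma(L),t)}\le C\int_0^L\sqrt q\,ds\le C\Big(\int_0^L\frac{ds}{m+\Lambda^{-1}}\Big)^{1/2}\le C\sqrt{\log(1+D\Lambda)}.$$

As $u$ is bounded on $V$, we get $\log\Lambda\le C+C\sqrt{\log(1+D\Lambda)}$. This bounds $\Lambda$ independently of $t$. $\square$

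### 4.2. Lifespans and curvature estimates for the approximating flows

Let $(M,g)$ be approximable, and let $g_i(t)$, $t\in[0,T_i)$, be the maximal Ricci flow starting at $(M_i,g_i)$. It has $K^{\mathbb C}\ge0$ by Theorem A.2. Fix $p\in M$ and choose $r>0$ so small that

$$|\mathrm{Rm}_g|<r^{-2}\ \text{ on }\overline B_g(p,r),\qquad\operatorname{vol}_gB_g(p,r)>\tfrac12\omega_nr^n.$$

After discarding finitely many indices, the same inequalities hold for every $g_i$. Take $\varepsilon=\varepsilon(n,\omega_n/2)$ from Theorem A.4(b), and put $\mathcal T=\tfrac12(\varepsilon r)^2$.

**Proposition 4.2.** *Each flow $g_i(t)$ has the following properties.*

*(a) Its lifespan satisfies $T_i>2\mathcal T$.*

*(b) For $x\in M_i$ and $0<t\le\mathcal T$,*

$$\operatorname{scal}(x,t)\le\frac{c_n}{t}\exp\Big(\frac{d_{\mathcal T}(p,x)^2}{2\mathcal T}\Big).$$

*(c) For every $\rho>0$ there is $\rho'$, independent of $i$, with $B_{\mathcal T}(p,\rho)\subset B_0(p,\rho')$.*

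*Proof.* By Theorem A.4(b), we have $|\mathrm{Rm}|\le1/(2\mathcal T)$ on $B_0(p,\varepsilon r)$ whenever $t\le2\mathcal T$ and $t<T_i$. If $T_i\le2\mathcal T$, Theorem 2 would bound the curvature on $M_i\times[0,T_i)$, contradicting Theorem A.1. This proves (a).

Two applications of (3.1) give

$$t\operatorname{scal}(x,t)\le\mathcal T\operatorname{scal}(x,\mathcal T)\le\exp\Big(\frac{d_{\mathcal T}(p,x)^2}{2\mathcal T}\Big)\,2\mathcal T\operatorname{scal}(p,2\mathcal T).$$

Since $2\mathcal T\operatorname{scal}(p,2\mathcal T)\le c_n$, we obtain (b).

For (c) it matters that the distance in (b) is measured at the final time. Let $x\in B_{\mathcal T}(p,\rho)$ and $0<t\le\mathcal T$. Distances do not increase, so

$$B_t(p,\sqrt t)\cup B_t(x,\sqrt t)\subset B_{\mathcal T}(p,\rho+\sqrt{\mathcal T}).$$

On this set, (b) gives $\operatorname{Ric}\le A/t$ at time $t$, with $A=A(n,\rho,\mathcal T)$. By Theorem A.7,

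$$\frac{d}{dt}d_t(p,x)\ge-\frac{c_n(A+1)}{\sqrt t}.$$

Integration proves (c) with $\rho'=\rho+2c_n(A+1)\sqrt{\mathcal T}$. $\square$

### 4.3. Short time existence in the approximable case

**Theorem 4.3.** *Theorem 1 holds if $(M,g)$ is approximable.*

*Proof.* Let $K\subset M$ be compact. For large $i$, Corollary A.6(a) bounds the curvature of $g_i(t)$ near $K$ on some interval $[0,\tau']$, uniformly in $i$. Proposition 4.2(b) does the same on $[\tau',\mathcal T]$, because $d_{\mathcal T}\le d_0$.

By Corollary A.6(b) and the Arzelà–Ascoli theorem, a subsequence converges smoothly on compact subsets of $M\times[0,\mathcal T]$. The limit is a Ricci flow $g(t)$ with $g(0)=g$ and $K^{\mathbb C}\ge0$.

Suppose a curve of $g(\mathcal T)$-length less than $\rho$ joins $p$ to $x$. For large $i$ its $g_i(\mathcal T)$-length is also less than $\rho$, so $x\in B_{g_i}(p,\rho')$ by Proposition 4.2(c). Since $g$ is complete and $g_i\to g$, this ball lies in $B_g(p,2\rho')$ for large $i$. Thus $g(\mathcal T)$-bounded sets are relatively compact. It follows that $g(\mathcal T)$ is complete, and so is each $g(t)\ge g(\mathcal T)$. $\square$

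## 5. Two auxiliary results for the general case

### 5.1. Mollifying a convex function

We need a quantitative version of the smoothing by convolution of Greene and Wu [GW].

**Lemma 5.1.** *Let $f$ be a locally Lipschitz convex function on a Riemannian manifold $M$. Let $Y$ be a continuous vector field with $|\nabla f-Y|\le\eta|Y|$ almost everywhere, and let $K\subset M$ be compact. Then there are $C>0$ and, for small $\sigma>0$, smooth functions $f_\sigma$ near $K$ such that on $K$:*

*(a) $|f_\sigma-f|\le C\sigma$, and $f_\sigma(x)=0$ if $f$ vanishes on $B(x,C\sigma)$;*

*(b) $|\nabla f_\sigma-Y|\le\eta|Y|+o(1)$, uniformly as $\sigma\to0$;*

*(c) $-C\sigma\le\nabla^2f_\sigma\le C/\sigma$.*

*Proof.* Embed $M$ in some $\mathbb R^k$, and let $\pi$ be a smooth retraction of a neighborhood onto $M$. Put $\Psi_v(x)=\pi(x+v)$ and

$$f_\sigma=\int_{\mathbb R^k}(f\circ\Psi_v)\,\chi_\sigma(v)\,dv,$$

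where $\chi_\sigma\ge0$ is a standard mollifier supported in $\{|v|\le\sigma\}$. This is the restriction to $M$ of the Euclidean mollification of the locally Lipschitz function $f\circ\pi$. So it is smooth, and $|\nabla^2f_\sigma|\le C/\sigma$.

For $|v|\le\sigma$, the map $\Psi_v$ is $C\sigma$-close to the identity in $C^2$ near $K$. This gives (a). It also shows that $\Psi_v$ is a local diffeomorphism there, and that $f\circ\Psi_v$ satisfies (b) almost everywhere, uniformly in $v$. Averaging gives (b).

Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in K$. The curve $c=\Psi_v\circ\gamma$ has acceleration at most $C\sigma$ at $s=0$. Hence it differs by at most $C(\sigma s^2+|s|^3)$ from the geodesic with initial velocity $\dot c(0)$. Since $f$ is convex along that geodesic and locally Lipschitz,

$$f(c(s))+f(c(-s))-2f(c(0))\ge-C(\sigma s^2+|s|^3).$$

Average over $v$, divide by $s^2$ and let $s\to0$. The result is $\nabla^2f_\sigma(\dot\gamma,\dot\gamma)\ge-C\sigma$ at $\gamma(0)$. $\square$

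### 5.2. The distance to the curvature cone

The following estimate is implicit in Hamilton's proof of the tensor maximum principle [H2].

**Lemma 5.2.** *There is a dimensional constant $A_n>0$ such that, for any Ricci flow on a closed manifold $N^n$, the function $\lambda(t)=\max_N\operatorname{dist}(\mathrm{Rm}(\cdot,t),\mathcal C)$ satisfies*

$$\lambda(t)\le\lambda(0)\exp\Big(A_n\int_0^t\max_N|\mathrm{Rm}(\cdot,s)|\,ds\Big).$$

*Proof.* The function $\lambda$ is locally Lipschitz. Consider a time $t$ where it is positive and differentiable, and a point $x$ realizing the maximum. Let $S\in\mathcal C$ be nearest to $R=\mathrm{Rm}(x,t)$, and put $\xi=(R-S)/\lambda$.

As $\mathcal C$ is a convex cone, we have $\langle\xi,S\rangle=0$ and $|S|\le|R|$, and $\langle\xi,\cdot\rangle\le0$ on $\mathcal C$. Theorem A.2 therefore gives $\langle\xi,Q(S)\rangle\le0$.

Extend $\xi$ by radial parallel transport in space, and keep it constant in time in an evolving orthonormal frame. Then $\langle\xi,\mathrm{Rm}\rangle\le\lambda$ near $(x,t)$, with equality at $(x,t)$. At this point,

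$$\lambda'=\langle\xi,\Delta\mathrm{Rm}+Q(R)\rangle\le\langle\xi,Q(R)-Q(S)\rangle\le A_n|R|\,\lambda,$$

since $Q$ is quadratic. Also $\lambda'=0$ almost everywhere on $\{\lambda=0\}$. Gronwall's lemma completes the proof. $\square$

## 6. The general case

Let $(M^n,g)$ be any open manifold with $K^{\mathbb C}\ge0$. In this section, constants $C$ may depend on all choices made, but never on $\sigma$.

### 6.1. Closed hypersurfaces with controlled curvature

**Proposition 6.1.** *Let $U\subset M$ be open, connected and relatively compact, and let $\delta\in(0,1)$. There are $C,r>0$ and, for all small $\sigma>0$, closed $n$-manifolds $(\Sigma_\sigma,h_\sigma)$ containing $(U,g)$ as an open subset, such that:*

*(a) $\operatorname{diam}\Sigma_\sigma\le C$, and every ball of radius $r$ satisfies the isoperimetric inequality (A.1);*

*(b) $\operatorname{dist}(\mathrm{Rm},\mathcal C)\le C\sigma$ and $|\mathrm{Rm}|\le C\sigma^{-2}$.*

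*Proof. Step 1: the hypersurfaces.* Choose $\eta\in(0,\frac1{12}]$ with $(1+4\eta)^{-n(n-1)}\ge1-\delta$. Take $\ell_0$ and $E$ from Lemma 3.1, and fix $\ell>\max\{\ell_0,\sup_Ub\}$. Let $\phi:\mathbb R\to\mathbb R$ be smooth and convex, with $\phi=0$ on $(-\infty,\ell]$ and $\phi'>0$ on $(\ell,\infty)$.

The function $f=\phi\circ b$ and the field $Y=\phi'(b)E$, extended by zero, satisfy the hypotheses of Lemma 5.1. In $M\times\mathbb R$ with the product metric $\bar g=g+dy^2$, put

$$Z=\{(x,y):f(x)+y^2=1\},\qquad X=Y+2y\,\partial_y.$$

The set $Z$ is compact and contains $\overline U\times\{1\}$. At a point of $Z$ either $y\ne0$ or $b>\ell$. So $X$ has no zeros on some compact neighborhood $W$ of $Z$.

Apply Lemma 5.1 on the projection of $W$ to $M$, and put $F_\sigma=f_\sigma+y^2$. For small $\sigma$,

$$|\nabla F_\sigma-X|\le2\eta|X|\quad\text{on }W,\qquad F_\sigma=1\quad\text{on }U\times\{1\}.\tag{6.1}$$

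The sets $\{F_\sigma=1\}\cap W$ eventually lie in any given neighborhood of $Z$. By (6.1) they are then smooth closed hypersurfaces. Let $\Sigma_\sigma$ be the component containing $U\times\{1\}$.

*Step 2: uniform charts.* Around $z\in Z$ choose coordinates $(x',x^{n+1})$, centered and orthonormal at $z$, with $\partial_{n+1}$ pointing along $X(z)$. By (6.1) and continuity, there is a cylinder $P_z=\{|x'|<\rho_z,\ |x^{n+1}|<\rho_z\}\subset W$, independent of $\sigma$, on which:

- $\bar g$ is within a factor $1+\eta$ of the Euclidean metric;
- the coordinate gradient of $F_\sigma/|X(z)|$ is within $3\eta$ of $(0,\dots,0,1)$.

We have $F_\sigma(z)\to1$. Hence, for small $\sigma$, the set $\{F_\sigma=1\}\cap P_z$ is the graph of a $4\eta$-Lipschitz function over the whole disc $\{|x'|<\rho_z\}$. In the coordinates $x'$, its metric is within a factor $1+3\eta$ of the Euclidean one.

Finitely many of the cylinders of half the size cover $Z$. They also cover $\Sigma_\sigma$ for small $\sigma$.

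*Step 3: restoring convexity.* Let $\nu=\nabla F_\sigma/|\nabla F_\sigma|$. The second fundamental form of $\Sigma_\sigma$ is the restriction of $\nabla^2F_\sigma/|\nabla F_\sigma|$. By (6.1) and Lemma 5.1(c), the principal curvatures satisfy

$$-C\sigma\le k_j\le C/\sigma.$$

Fix one $\sigma_0$ for which (6.1) holds, and put $w=F_{\sigma_0}-1$. This smooth function does not depend on $\sigma$, and it vanishes on $U\times\{1\}$. By (6.1) we have $\langle\nabla w,\nabla F_\sigma\rangle\ge\frac12|X|^2$, so $\partial_\nu w\ge1/C$. With respect to the metric

$$\tilde g=e^{2\beta\sigma w}\,\bar g,$$

the principal curvatures of $\Sigma_\sigma$ are

$$\tilde k_j=e^{-\beta\sigma w}\big(k_j+\beta\sigma\,\partial_\nu w\big).$$

For a sufficiently large constant $\beta$, independent of $\sigma$, we get $0\le\tilde k_j\le C/\sigma$.

Let $h_\sigma$ be the metric induced by $\tilde g$. It equals $g$ on $U\times\{1\}$. For small $\sigma$, it is within a factor $1+4\eta$ of the Euclidean metric in each of the finitely many charts of Step 2. This bounds the diameter. Every ball of radius $r=\frac14\min\rho_z$ lies in one of these charts, so (A.1) follows from the Euclidean isoperimetric inequality and the choice of $\eta$. This proves (a).

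By the Gauss equation, the curvature tensor of $h_\sigma$ is the sum of two terms. The first is the restriction of $\mathrm{Rm}_{\tilde g}$. Since $\tilde g-\bar g=O(\sigma)$ in $C^2$, it is within $C\sigma$ of the restriction of $\mathrm{Rm}_{\bar g}$, which lies in $\mathcal C$. The second is a curvature operator with eigenvalues $\tilde k_i\tilde k_j\in[0,C\sigma^{-2}]$, so it also lies in $\mathcal C$. This proves (b). $\square$

### 6.2. Reduction to the approximable case

**Proposition 6.2.** *Every open manifold with $K^{\mathbb C}\ge0$ is approximable.*

*Proof.* Fix $i\ge1$ and put $U_i=B_g(p,i)$. It suffices to find a closed manifold with $K^{\mathbb C}\ge0$ that contains $U_i$, and whose metric is $1/i$-close to $g$ in $C^i(U_i)$.

Let $\alpha=1/(4A_n)$, and take $\delta$ and $\varepsilon$ from Theorem A.4(a). Apply Proposition 6.1 with this $\delta$ and with $U=B_g(p,i+1)$. Let $h_\sigma(t)$ be the maximal Ricci flow starting at $h_\sigma$, and put $\tau=(\varepsilon r)^2$.

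For small $\sigma$, the initial scalar curvature is at least $-C\sigma\ge-r^{-2}$. Thus Theorem A.4(a) applies at every point of $\Sigma_\sigma$. Together with Theorem A.1, it shows that the flow exists on $[0,\tau]$ and satisfies

$$|\mathrm{Rm}|\le\frac\alpha t+\frac1\tau.\tag{6.2}$$

Theorem A.1 also gives $|\mathrm{Rm}|\le C\sigma^{-2}$ for $t\le\sigma^2/C$. Combining the two bounds,

$$\int_0^\tau\max_{\Sigma_\sigma}|\mathrm{Rm}|\,dt\le C+2\alpha\log\frac1\sigma.$$

By Lemma 5.2,

$$\operatorname{dist}(\mathrm{Rm},\mathcal C)\le C\sigma^{1-2\alpha A_n}=C\sqrt\sigma\qquad\text{on }\Sigma_\sigma\times[0,\tau].\tag{6.3}$$

In particular $\operatorname{Ric}\ge-1$ for small $\sigma$, so the diameters stay uniformly bounded on $[0,\tau]$.

Let $\sigma\to0$ along a sequence. All the flows start at $g$ on $U$. By Corollary A.6 we can fix $t_0\in(0,\tau]$, independent of $\sigma$, such that

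$$\|h_\sigma(t_0)-g\|_{C^i(U_i)}\le\frac1{2i}.\tag{6.4}$$

The manifolds $(\Sigma_\sigma,h_\sigma(t_0))$ have bounded diameter. Their volumes are bounded below by (6.4). Their curvatures and all derivatives of curvature are bounded by (6.2) and Theorem A.5. By Theorem A.8, along a subsequence there are diffeomorphisms $\Phi_\sigma:N\to\Sigma_\sigma$ from a closed manifold $N$ such that $\Phi_\sigma^*h_\sigma(t_0)$ converges smoothly to a metric $h$. By (6.3), $h$ has $K^{\mathbb C}\ge0$.

The difference $(\Phi_\sigma)_*h-h_\sigma(t_0)$ tends to zero in the $C^i$ norm defined by $h_\sigma(t_0)$. By (6.4), these norms are uniformly equivalent on $U_i$ to the one defined by $g$. Hence $(M_i,g_i)=(\Sigma_\sigma,(\Phi_\sigma)_*h)$ is the required manifold once $\sigma$ is small. $\square$

**Proof of Theorem 1.** Combine Proposition 6.2 with Theorem 4.3. $\square$

*Remark 6.3.* By smooth convergence, the solution satisfies the trace Harnack inequality, as does the one in [CW]. Proposition 4.2(b) also gives the explicit bound

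$$\operatorname{scal}(x,t)\le\frac{c_n}{t}\exp\Big(\frac{d_g(p,x)^2}{2\mathcal T}\Big),\qquad0<t\le\mathcal T.$$

## Appendix A. Ricci flow results used in the proof

All flows below are smooth, start at $t=0$, and live on closed $n$-manifolds. All of these results predate [CW].

**Theorem A.1** (Hamilton [H1]; see also [CLN, Lemma 6.1]). *Every metric is the initial value of a unique maximal Ricci flow, defined on some interval $[0,T)$. If $T<\infty$, its curvature is unbounded. If $|\mathrm{Rm}|\le\Lambda$ initially, then the flow exists and satisfies $|\mathrm{Rm}|\le2\Lambda$ for $t\le1/(c_n\Lambda)$.*

In evolving orthonormal frames, the curvature satisfies $\partial_t\mathrm{Rm}=\Delta\mathrm{Rm}+Q(\mathrm{Rm})$, where $Q$ is a universal homogeneous quadratic map [H2].

**Theorem A.2** (Brendle and Schoen [BS]; see [W] for a short proof). *The cone $\mathcal C$ is preserved by the ordinary differential equation $R'=Q(R)$. Consequently the Ricci flow preserves $K^{\mathbb C}\ge0$.*

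**Theorem A.3** (Brendle [B], extending work of Hamilton). *If a flow has $K^{\mathbb C}\ge0$, then for $t>0$ and every tangent vector $X$,*

$$\partial_t\operatorname{scal}+\frac{\operatorname{scal}}t+2\langle\nabla\operatorname{scal},X\rangle+2\operatorname{Ric}(X,X)\ge0.$$

**Theorem A.4** (Pseudolocality: Perelman [P, §10]; see [C, Chapter 21] for (a) and Lu [Lu] for (b)). *Consider a flow on $[0,T)$, a point $x$ and a radius $r>0$.*

*(a) For every $\alpha>0$ there are $\delta,\varepsilon\in(0,1)$, depending only on $n$ and $\alpha$, with the following property. Suppose that at $t=0$ we have $\operatorname{scal}\ge-r^{-2}$ on $B_0(x,r)$, and*

$$\operatorname{area}(\partial\Omega)^n\ge(1-\delta)\,n^n\omega_n\operatorname{vol}(\Omega)^{n-1}\tag{A.1}$$

*for all regular domains $\Omega$ in this ball. Then $|\mathrm{Rm}|(x,t)\le\alpha/t+(\varepsilon r)^{-2}$ whenever $0<t\le(\varepsilon r)^2$ and $t<T$.*

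*(b) For every $\kappa>0$ there is $\varepsilon=\varepsilon(n,\kappa)\in(0,1]$ with the following property. Suppose that at $t=0$ we have $|\mathrm{Rm}|\le r^{-2}$ on $B_0(x,r)$ and $\operatorname{vol}_0B_0(x,r)\ge\kappa r^n$. Then $|\mathrm{Rm}|(\cdot,t)\le(\varepsilon r)^{-2}$ on $B_0(x,\varepsilon r)$ whenever $t\le(\varepsilon r)^2$ and $t<T$.*

**Theorem A.5** (Shi [S], and Lu and Tian for the second assertion; see [C, Chapter 14]). *If $|\mathrm{Rm}|\le\Lambda$ on $B_0(x,r)\times[0,\tau]$, then $|\nabla^k\mathrm{Rm}|(x,\tau)\le C(n,k,\Lambda,r,\tau)$. Suppose in addition that at $t=0$ the first $k$ derivatives of $\mathrm{Rm}$ are bounded by $\Lambda'$ on $B_0(x,r)$. Then $|\nabla^k\mathrm{Rm}|(x,t)\le C(n,k,\Lambda,\Lambda',r,\tau)$ for all $t\in[0,\tau]$.*

**Corollary A.6.** *Let $h_i(t)$, $t\in[0,\tau]$, be flows on manifolds containing a common open set $U$. Suppose that $h_i(0)$ converges to a metric on $U$, smoothly on compact subsets. Let $K\subset U$ be compact.*

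*(a) For some $\tau'\in(0,\tau]$, the curvatures are uniformly bounded on a neighborhood of $K$ for $t\le\tau'$.*

*(b) For any $\tau'$ with this property, the metrics $h_i(t)$ are uniformly equivalent on $K\times[0,\tau']$, and their space and time derivatives of each order are uniformly bounded there.*

*Proof.* For (a), apply Theorem A.4(b) with one small radius at all points of a compact neighborhood of $K$. For (b), apply Theorem A.5 and integrate (1.1) and its derivatives in time, as in [H3, Lemma 2.4]. $\square$

**Theorem A.7** (Hamilton; Perelman [P, Lemma 8.3(b)]). *The function $t\mapsto d_t(x,y)$ is locally Lipschitz. Suppose that it is differentiable at $t$, and that at this time $\operatorname{Ric}\le\Lambda$ on $B_t(x,r)\cup B_t(y,r)$, where $\Lambda\ge0$. Then*

$$\frac{d}{dt}d_t(x,y)\ge-c_n\big(\Lambda r+r^{-1}\big).$$

**Theorem A.8** (Cheeger–Gromov compactness; see [H3] and [CGT]). *Let $(N_j,h_j)$ be closed $n$-manifolds with uniformly bounded diameter, volume uniformly bounded away from zero, and $|\nabla^k\mathrm{Rm}|\le C_k$ for every $k\ge0$. After passing to a subsequence, there are a closed manifold $(N,h)$ and diffeomorphisms $\Phi_j:N\to N_j$ such that $\Phi_j^*h_j\to h$ smoothly.*
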